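# Adaption and randomization on convex sets without oversampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieg, Novak and Ullrich proved that, for linear problems on convex sets, affine algorithms with $2n-1$ measurements lose at most a factor $27n$ against adaptive or randomized algorithms with $n$ measurements. They asked whether this oversampling is needed. We determine the exact order of the largest loss when both algorithms use $n$ measurements. It is $n$ against deterministic adaptive algorithms and $n\sqrt{\log n}$ against randomized ones. On symmetric sets, it is $n$ against randomized ones. We also show that deterministic adaption alone can improve the order of convergence by $1$, the largest possible amount. The best previous example gave $1/2$.

## 1. Introduction

We use the setting of [KNU2]. Let $S:X\to Y$ be a bounded linear operator between real Banach spaces. Let $F\subset X$ be nonempty and convex, with $S(F)$ bounded. An algorithm is a map $X\to Y$ that uses at most $n$ values of continuous linear functionals of its input. We write

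$$e_n^{\rm ada}\le e_n^{\rm non}\le a_n$$

for the infimum of $\sup_{f\in F}\|Sf-A(f)\|$ over deterministic adaptive, nonadaptive and affine algorithms, respectively. No measurability is assumed here.

The number $e_n^{\rm ran}$ is the infimum of $\sup_{f\in F}\mathbb E\|Sf-A_\omega(f)\|$ over adaptive randomized algorithms. As in [KNU2], their decision rules, reconstructions and errors are jointly measurable on finite-dimensional affine subspaces.

Throughout, $C,c>0$ are absolute constants and $|\cdot|$ is the Euclidean norm.

### Previous results

Improving on [KNU1] and [U], Krieg, Novak and Ullrich [KNU2, Theorem 1.1] proved

$$a_{2n-1}\le 27n\,\min\{e_n^{\rm ran},e_n^{\rm ada}\},\tag{1}$$

with $\frac{27}{2}\sqrt n$ in place of $27n$ if $Y$ is a Hilbert space. They note that randomized examples of Kunsch, Novak and Wnuk make these bounds sharp up to logarithms. They leave open whether $2n-1$ can be replaced by $n$.

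Without oversampling, Novak [N] proved $e_n^{\rm non}\le4(n+1)^2e_n^{\rm ada}$. The best bound so far follows from Ullrich [U, Theorem 7]. It is $a_n\le Cn^{3/2}e_n^{\rm ada}$, and $a_n\le Cn\,e_n^{\rm ada}$ for Hilbert targets.

For orders of convergence, an example of Novak shows that deterministic adaption can gain $1/2$. The maximal gain is stated as an open problem in [KU, Remark 10.3]. By (1), it is at most $1$.

### New results

**Theorem 1.** For all $S$ and $F$ as above and all $n\ge1$:

- **(a)** $a_n\le 17n\,e_n^{\rm ada}$.
- **(b)** $a_{n+k-1}\le Cn\sqrt{\log(2n/k)}\;e_n^{\rm ran}$ for $1\le k\le n$. In particular, $a_n\le Cn\sqrt{\log 2n}\;e_n^{\rm ran}$.
- **(c)** If $F=-F$, then $a_n\le Cn\,e_n^{\rm ran}$.
- **(d)** If $Y$ is a Hilbert space, then $a_n\le C\sqrt{n\log 2n}\;e_n^{\rm ada}$.

Part (a) improves both the index and the constant in the deterministic half of (1). Part (b) with $k=n$ is the randomized half, up to the value of the constant.

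The bounds on $a_n$ in (a), (b) and (c) are optimal up to constants, even for $e_n^{\rm non}$ in place of $a_n$.

**Theorem 2.** For the identity of $\ell_1^{n+2}$ and the set $F$ of probability vectors,

$$e_n^{\rm non}\ge1,\qquad e_n^{\rm ada}\le\frac2{n+1},\qquad e_n^{\rm ran}\le\frac{C}{n\sqrt{\log2n}}.$$

For the identity of $\ell_1^{n+1}$ and its unit ball, $e_n^{\rm non}\ge1$ and $e_n^{\rm ran}\le1/(n+1)$.

Thus oversampling in (1) is unnecessary against deterministic algorithms and necessary against randomized ones. If the first example is measured in $\ell_2^{n+2}$, then $e_n^{\rm non}\ge(n+2)^{-1/2}$ and the upper bounds persist. Hence the randomized Hilbert version of (1) also fails without oversampling, and (d) is optimal up to $\sqrt{\log 2n}$.

The deterministic gain remains almost linear even with polynomial oversampling.

**Theorem 3.** For every integer $K\ge2$ there is a problem $(S,F)$ with

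$$e_K^{\rm non}\ge\frac13,\qquad e_n^{\rm ada}\le\frac{C\log^2K}{n}\quad(1\le n\le K).$$

There is also a single problem, with $F$ bounded and convex, such that for all $n\ge1$

$$e_n^{\rm non}\ge c\,(\log2n)^{-5},\qquad e_n^{\rm ada}\le C\,n^{-1}\,2^{\sqrt{\log_2n}}.$$

So the maximal gain of deterministic adaption in the polynomial order of convergence is exactly $1$.

We do not determine the exact ratios for Hilbert targets, or the optimal logarithmic factors in (1). We also do not decide whether $a_n\le Cn\,b_n$ holds for the Bernstein numbers $b_n$.

**Method.** Like [U] and [KNU2], we build an approximation of rank at most $2n-1$ by maximizing a determinant, and bound its error by bordering that determinant. The new step is to compress this approximation to rank $n$. We use $3n-1$ points of $F$, so that the approximation has coefficient vectors of bounded Euclidean norm. This is the idea of volumetric spanners [HKM, BMV]. After shrinking by a factor of order $n$, the coefficient ball fits into $F$, where the competing algorithm controls it.

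## 2. Factorization through a Euclidean ball

Let $H_m=\{z\in\mathbb R^m:\sum_i z_i=0\}$, with the Euclidean norm. For $\mathbf f=(f_1,\dots,f_m)\in F^m$ put

$$\bar f=\frac1m\sum_if_i,\qquad z\cdot\mathbf f=\sum_iz_if_i,\qquad T_{\mathbf f}:H_m\to Y,\quad T_{\mathbf f}z=S(z\cdot\mathbf f).$$

By convexity,

$$\bar f+\tfrac1m\,z\cdot\mathbf f\in F\qquad\text{for } z\in H_m,\ \|z\|_\infty\le1.\tag{2}$$

For $T:H_m\to Y$, let $c_j(T)$ be the infimum of $\|T|_W\|$ over subspaces $W\subset H_m$ of codimension at most $j$. Singular values are denoted by $\sigma_1\ge\sigma_2\ge\cdots$. Fix $n$ and define

$$\gamma_j=\sup_{\mathbf f\in F^{3n-1}}c_j(T_{\mathbf f}),\qquad \sigma=\sup\big\{\sigma_{2n}(BT_{\mathbf f}):\mathbf f\in F^{3n},\ \|B:Y\to\ell_2^{2n}\|\le1\big\}.$$

**Proposition 4.** For every $j\ge0$,

$$a_j\le\sqrt2\,\gamma_j+\sqrt{6en}\;\sigma.$$

*Proof.* For $\mathbf f\in F^m$ and a contraction $B:Y\to\ell_2^d$, let $M=M(B,\mathbf f)$ be the $(d+1)\times m$ matrix with columns $(1,BSf_i)$. Centering the last $d$ rows by subtracting multiples of the first gives

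$$\det MM^*=m\prod_{i=1}^d\sigma_i(BT_{\mathbf f})^2.\tag{3}$$

Let $E(d,m)<\infty$ be the supremum of these determinants. For $m>d$, it is positive exactly when $\dim\operatorname{aff}S(F)\ge d$.

Take $m=3n-1$ and $d=\min\{2n-1,\dim\operatorname{aff}S(F)\}$. We may assume $d\ge1$. We claim that

$$E(d,m+1)\le3E(d,m),\qquad E(d+1,m+1)\le\sigma^2E(d,m+1).\tag{4}$$

For the first inequality, apply Cauchy–Binet to a matrix with $m+1$ columns. Each maximal minor survives exactly $m-d$ of the $m+1$ deletions of one column, and $(m+1)/(m-d)\le3$.

In the second inequality the left side is zero unless $d=2n-1$. In that case, use (3) and compose $B$ with the projection onto the first $d$ left singular vectors of $BT_{\mathbf f}$.

Fix $\eta>0$ and choose $B,\mathbf f$ with $E(d,m)\le(1+\eta)\det MM^*$. For $f\in X$ put

$$b=(1,BSf),\qquad u=u(f)=M^*(MM^*)^{-1}b,\qquad r=Sf-\sum_iu_iSf_i.$$

The map $u$ is continuous and affine, and $Mu=b$. In particular, $\sum_iu_i=1$.

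Let $f\in F$. Appending $f$ to $\mathbf f$ gives the determinant

$$\det(MM^*+bb^*)=(1+|u|^2)\det MM^*.$$

Hence $|u|^2\le2+3\eta$ by (4).

Choose $\ell\in Y'$ with $\|\ell\|\le1$ and $\ell(r)=\|r\|$. Put $\alpha^2=d/(d+1)$ and $\beta^2=1/(d+1)$. Then $\widetilde B=(\alpha B,\beta\ell)$ is a contraction. Consider $\widetilde M=M(\widetilde B,(\mathbf f,f))$.

Its first $d+1$ rows have Gram determinant $\alpha^{2d}(1+|u|^2)\det MM^*$, and they are orthogonal to $(-u,1)$. Its last row has inner product $\beta\|r\|$ with $(-u,1)$. So the last row has distance at least $\beta\|r\|(1+|u|^2)^{-1/2}$ from the span of the others. Therefore

$$E(d+1,m+1)\ge\alpha^{2d}\beta^2\|r\|^2\det MM^*\ge\frac{\|r\|^2}{2en}\det MM^*.$$

By (4), $\|r\|^2\le6en(1+\eta)\sigma^2$.

Let $U(f)=u(f)-\frac1m\mathbf 1$, the orthogonal projection of $u(f)$ onto $H_m$. Then

$$Sf=S\bar f+T_{\mathbf f}U(f)+r,\qquad |U(f)|^2\le2+3\eta.$$

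Let $W\subset H_m$ have codimension at most $j$. The affine algorithm $f\mapsto S\bar f+T_{\mathbf f}(I-P_W)U(f)$ uses at most $j$ measurements. Its error is at most

$$\sqrt{2+3\eta}\,\|T_{\mathbf f}|_W\|+\sqrt{6en(1+\eta)}\,\sigma.$$

Minimize over $W$ and let $\eta\to0$. ∎

## 3. Proof of Theorem 1(a)–(c)

### Deterministic algorithms

Suppose an adaptive algorithm with $n$ measurements has error at most $\varepsilon$. Let $\mathbf f\in F^m$, and let $L_1,\dots,L_n$ be the functionals used on the input $\bar f$. Put

$$W=\{z\in H_m:L_i(z\cdot\mathbf f)=0\text{ for all }i\}.$$

For $z\in W$, the two inputs $\bar f\pm\frac1m z\cdot\mathbf f$ produce the same output. By (2),

$$\|T_{\mathbf f}z\|\le m\varepsilon\|z\|_\infty\qquad(z\in W).\tag{5}$$

Since $\|z\|_\infty\le|z|$, this gives $\gamma_n\le3n\varepsilon$.

Now take $m=3n$ and a contraction $B:Y\to\ell_2^{2n}$. Intersect $W$ with the span of the first $2n$ right singular vectors of $BT_{\mathbf f}$. The resulting space $W'$ has dimension at least $n$. An extreme point $z$ of $W'\cap[-1,1]^m$ therefore has at least $n$ coordinates equal to $\pm1$. Thus

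$$\sqrt n\,\sigma_{2n}(BT_{\mathbf f})\le|BT_{\mathbf f}z|\le3n\varepsilon.$$

Proposition 4 gives $a_n\le(3\sqrt2+3\sqrt{6e})\,n\varepsilon\le17n\varepsilon$. This proves (a).

### Randomized algorithms

We use Bakhvalov's averaging argument with Gaussian inputs, following Heinrich [H] and Kunsch [K].

**Lemma 5.** Let $g$ be standard Gaussian in $H_m$, let $T:H_m\to Y$ be linear, and let $A$ be a measurable deterministic algorithm on $H_m$ with $n$ measurements. Put $p=\mathbb P(\|Tg-A(g)\|\le t)$. For every $k\ge1$ and every contraction $B:Y\to\ell_2^{2n}$,

$$p^{1/k}\,c_{n+k-1}(T)\le t,\qquad p^{1/n}\sqrt n\,\sigma_{2n}(BT)\le\sqrt e\,t.$$

*Proof.* Condition successively on the $n$ answers. At each step the next functional is fixed, and orthogonal components of a standard Gaussian vector are independent. So, given all answers, $g$ is a fixed vector plus a standard Gaussian vector $g_W$ in a subspace $W$ of codimension at most $n$. The output is then fixed. It suffices to bound $\mathbb P(\|Tg_W-y\|\le t)$ for fixed $W$ and $y\in Y$.

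Suppose $\gamma=c_{n+k-1}(T)>0$. We choose norm-one functionals $\ell_1,\dots,\ell_k\in Y'$ inductively, writing $v_i\in W$ for the vector that represents $\ell_iT|_W$. The space $W\cap\{v_1,\dots,v_{i-1}\}^\perp$ has codimension at most $n+k-1$. It thus contains a unit vector $z$ with $\|Tz\|\ge\gamma$. Choose $\ell_i$ with $\ell_i(Tz)=\|Tz\|$. Then $v_i$ has distance at least $\gamma$ from the span of its predecessors.

Consequently, given the earlier variables, $\langle v_i,g_W\rangle$ is Gaussian with standard deviation at least $\gamma$. It lies within $t$ of $\ell_i(y)$ with conditional probability at most $t/\gamma$. Hence $p\le(t/\gamma)^k$.

Suppose $s=\sigma_{2n}(BT)>0$. By interlacing, $\sigma_n(BT|_W)\ge s$. Project $BTg_W$ onto the first $n$ left singular vectors of $BT|_W$. The result has density at most $(2\pi s^2)^{-n/2}$. An $n$-dimensional ball of radius $t$ has volume at most $(2\pi e/n)^{n/2}t^n$. Hence $p\le(\sqrt e\,t/(s\sqrt n))^n$. ∎

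Let $(A_\omega)$ have error at most $\varepsilon>0$, and let $\mathbf f\in F^m$ with $m\le3n$. For $1\le k\le n$, put $\lambda=\sqrt{2\log(6n/k)}$ and $\rho=m\lambda$.

Šidák's inequality [S] states that $\mathbb P(\|g\|_\infty\le\lambda)\ge\prod_i\mathbb P(|g_i|\le\lambda)$ for every centered Gaussian vector. Our coordinates have variance at most one, so

$$\mathbb P(\|g\|_\infty\le\lambda)\ge(1-e^{-\lambda^2/2})^m\ge\Big(1-\frac k{6n}\Big)^{3n}\ge e^{-k}.$$

The algorithm

$$\widetilde A_\omega(z)=\rho\big(A_\omega(\bar f+\rho^{-1}z\cdot\mathbf f)-S\bar f\big)$$

uses $n$ linear measurements of $z$. By (2), its expected error for $T_{\mathbf f}z$ is at most $\rho\varepsilon$ whenever $\|z\|_\infty\le\lambda$. By Markov's inequality and Fubini's theorem, some $\omega$ satisfies

$$\mathbb P\big(\|T_{\mathbf f}g-\widetilde A_\omega(g)\|\le2\rho\varepsilon\big)\ge\tfrac12e^{-k}\ge(2e)^{-k}.$$

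Apply the first inequality of Lemma 5 with this $k$, and the second with $k=n$. We obtain

$$\gamma_{n+k-1}\le Cn\sqrt{\log(2n/k)}\,\varepsilon,\qquad\sqrt n\,\sigma\le Cn\varepsilon.\tag{6}$$

Proposition 4 now proves (b).

If $F=-F$, use the input $\rho^{-1}z\cdot\mathbf f$ with $\rho=2m$ instead. It lies in $F$ when $\|z\|_1\le2m$. Since $\mathbb E\|g\|_1\le m$, this holds for $z=g$ with probability at least $1/2$. The same argument, with $p\ge1/4$ and $k=1$, gives $\gamma_n\le48n\varepsilon$. Together with the bound on $\sigma$ in (6), this proves (c). ∎

## 4. Proof of Theorem 2

For the unit ball of $\ell_1^{n+1}$, any $n$ functionals vanish on a vector of norm one, so $e_n^{\rm non}\ge1$. Measuring all coordinates except a uniformly random one gives expected error at most $1/(n+1)$.

Now let $F$ be the set of probability vectors in $\ell_1^{n+2}$. Any $n$ functionals vanish on some $z\in H_{n+2}$ with $\|z\|_1=2$. The positive and negative parts of $z$ lie in $F$ and give the same data. Hence $e_n^{\rm non}\ge1$.

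**The algorithms.** If $n+2$ is odd, first measure the last coordinate. There remain an even number $N\ge n+1$ of coordinates, with known sum at most one, and $N-2$ measurements.

1. Split these coordinates into pairs, and find all pair sums with $N/2-1$ measurements.
2. Select one pair $\{i,j\}$.
3. Find all coordinates outside this pair with $N/2-1$ further measurements.
4. Estimate both $x_i$ and $x_j$ by their mean.

The error is $|x_i-x_j|$. Selecting the pair with the smallest sum gives $e_n^{\rm ada}\le2/N$. This algorithm is measurable, so for the randomized bound we may assume $N\ge16$.

Put $X_i=Nx_i$ and $L=\frac14\log N$. Choose a uniformly random pairing and, independently, $\lambda$ uniformly in $[0,L]$. Let $w_i=e^{-\lambda X_i}$, and let $R$ be the sum of $w_iw_j$ over the pairs. Select $\{i,j\}$ with probability $w_iw_j/R$. This rule uses only the pair sums.

**Error analysis.** Fix $x$ and $\lambda$, and put $Z=\sum_iw_i$. The mean of the $X_i$ is at most one, so Jensen's inequality gives

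$$R\ge\tfrac N2e^{-2\lambda}\ge\tfrac12\sqrt N,\qquad Z\ge Ne^{-\lambda}\ge2.$$

A given pair occurs in the pairing with probability $1/(N-1)$. Two given disjoint pairs both occur with probability $1/((N-1)(N-3))$. Since $w_i\le1$,

$$\bar R:=\mathbb ER=\frac{Z^2-\sum_iw_i^2}{2(N-1)}\ge\frac{Z^2}{4(N-1)},\qquad \mathbb ER^2\le\bar R+\frac{N-1}{N-3}\bar R^2.$$

Chebyshev's inequality gives $\mathbb P(R<\bar R/2)\le C/\sqrt N$.

For every pairing, the selection probabilities decrease with the pair sum. The conditional expectation of $|X_i-X_j|\le X_i+X_j$ is therefore at most the mean pair sum, which is at most $2$. Splitting according to whether $R\ge\bar R/2$, we get

$$N\,\mathbb E[\text{error}\mid\lambda]\le\frac4{Z^2}\sum_{i,j}w_iw_j|X_i-X_j|+\frac C{\sqrt N}\le4\sqrt{2v(\lambda)}+\frac C{\sqrt N}.$$

Here $v(\lambda)$ is the variance of the values $X_i$ under the probabilities $w_i/Z$.

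Their mean $\mu(\lambda)$ satisfies $\mu'=-v$, $\mu\ge0$ and $\mu(0)\le1$. Hence $\int_0^Lv\le1$, and the average of $\sqrt v$ over $[0,L]$ is at most $L^{-1/2}$. The expected error is thus at most $C/(N\sqrt{\log N})$. ∎

## 5. Proof of Theorem 1(d)

Let $Y$ be a Hilbert space, $\varepsilon>e_n^{\rm ada}$ and $\delta=\varepsilon\sqrt{\log2n}$. By the Hilbert version of (1), there is a subspace $H\subset Y$ with $\dim H<2n$ and

$$|(I-P_H)S(f-f')|\le28\sqrt n\,\varepsilon\qquad(f,f'\in F).$$

Let $\mathcal K$ be a finite $\varepsilon$-net contained in $\{\frac12P_HS(f-f'):f,f'\in F\}$. It suffices to find $V\subset H$, of codimension at most $n$ in $H$, with

$$|P_Vp|\le C\sqrt n\,\delta\qquad(p\in\mathcal K).\tag{7}$$

Indeed, for any $f_0\in F$, the algorithm $f\mapsto Sf_0+(P_H-P_V)S(f-f_0)$ then proves (d).

**Step 1.** *For each probability measure $\mu$ on $\mathcal K$ there is $V_\mu\subset H$, of codimension at most $n$, with*

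$$\int|\langle\theta,p\rangle|\,d\mu(p)\le C\delta|\theta|\qquad(\theta\in V_\mu).\tag{8}$$

We first reduce to polynomially many points. Let $r=\dim\operatorname{span}\mathcal K$, which we may assume is positive. Choose a basis from $\mathcal K$ of maximal volume. By Cramer's rule, all points of $\mathcal K$ have coordinates in $[-1,1]$ in this basis.

Let $\mu'$ be the average of $\mu$ and the uniform measure on the basis. On $\operatorname{span}\mathcal K$ define the norm $\|\theta\|_*=\int|\langle\theta,p\rangle|\,d\mu'$. Then $|\langle\theta,p\rangle|\le2r\|\theta\|_*$ for $p\in\mathcal K$.

Sample $m=128r^3$ independent points $p_i$ from $\mu'$. If $\|\theta\|_*=1$, Hoeffding's inequality shows that $\frac1m\sum_i|\langle\theta,p_i\rangle|$ lies in $[\frac34,\frac54]$, except with probability at most $2e^{-4r}$. The unit sphere of $\|\cdot\|_*$ has a $\frac18$-net with at most $17^r$ points, so some sample works on the whole net. The empirical seminorm is then at most $\frac{10}7$ on the sphere, and hence at least $\frac34-\frac{10}{56}>\frac12$ there. Thus

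$$\int|\langle\theta,p\rangle|\,d\mu\le\frac4m\sum_i|\langle\theta,p_i\rangle|\qquad(\theta\in H).\tag{9}$$

Write $p_i=\frac12P_HS(f_i-f_i')$, and define $T:\ell_\infty^m\to H$ by $Tz=\frac1m\sum_iz_ip_i$. The inputs

$$\frac1m\sum_i\Big(\frac{1+z_i}2f_i+\frac{1-z_i}2f_i'\Big),\qquad\|z\|_\infty\le1,$$

lie in $F$. As in (5), there is $W\subset\ell_\infty^m$, of codimension at most $n$, on which $|Tz|\le\varepsilon\|z\|_\infty$. For finitely many $z^j\in W$ and independent standard Gaussians $g_j$,

$$\sum_j|Tz^j|^2=\mathbb E\Big|T\sum_jg_jz^j\Big|^2\le C\varepsilon^2\log(2m)\max_i\sum_j(z^j_i)^2.$$

So $T|_W$ has $2$-summing norm at most $C\delta$.

A $2$-summing operator extends to any larger Banach space with the same $2$-summing norm [DJT, Theorem 4.15]. Let $\widetilde T:\ell_\infty^m\to H$ be such an extension. Then $\|\widetilde T\|\le C\delta$, and $T-\widetilde T$ has rank at most $n$. Let $V_\mu$ be the orthogonal complement of the range of $T-\widetilde T$ in $H$. For $\theta\in V_\mu$,

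$$\frac1m\sum_i|\langle\theta,p_i\rangle|=\|T^*\theta\|_1=\|\widetilde T^*\theta\|_1\le C\delta|\theta|.$$

With (9), this proves (8).

**Step 2.** *Let $H'\subset H$ have dimension $n+k$ with $k\ge1$. Then there is $V'\subset H'$ satisfying one of the following:*

- *(A) $\dim V'\ge k/200$ and $|P_{V'}p|\le C\sqrt k\,\delta$ on $\mathcal K$;*
- *(B) $\dim V'=k$ and $|P_{V'}p|\le C\sqrt n\,\delta$ on $\mathcal K$.*

Given $\mu$, let $P$ be the orthogonal projection onto a $k$-dimensional subspace of $H'\cap V_\mu$. Averaging (8) over a standard Gaussian $\theta$ in that subspace gives $\int|Pp|\,d\mu\le C\sqrt k\,\delta$. By the minimax theorem, there is a finite convex combination $Q=\sum_jt_jP_j$ of orthogonal projections onto $k$-dimensional subspaces of $H'$ with

$$\sum_jt_j|P_jp|\le C\sqrt k\,\delta\qquad(p\in\mathcal K).\tag{10}$$

Note that $0\le Q\le I$ and $\operatorname{tr}Q=k$.

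Suppose $\operatorname{tr}Q^2\ge k/100$. Then at least $k/200$ eigenvalues of $Q$ are at least $1/200$. The span $V'$ of their eigenvectors satisfies $|P_{V'}p|\le200|Qp|$, so (10) gives (A).

Suppose instead that $\operatorname{tr}Q^2<k/100$. Put $l=100k$, and let $G:H\to\mathbb R^l$ be a standard Gaussian matrix. Define

$$Q'=\sum_jt_jP_j\mathbf 1_{\{\|GP_j\|\le24\sqrt l\}},\qquad M=GQ'G^*.$$

A standard Gaussian $a\times b$ matrix has expected norm at most $\sqrt a+\sqrt b$ [DS]. So each index $j$ is discarded with probability at most $1/12$. The variable $\operatorname{tr}(GP_jG^*)$ has mean $lk$ and second moment at most $3l^2k^2$. By Cauchy–Schwarz, $\mathbb E\operatorname{tr}M\ge lk/2$. Since $0\le M\le GQG^*$, we also have

$$\mathbb E\operatorname{tr}M^2\le\mathbb E\operatorname{tr}(GQG^*)^2=lk^2+l(l+1)\operatorname{tr}Q^2\le3lk^2.$$

Let $J\le l$ be the number of eigenvalues of $M$ that are at least $k/4$. Then

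$$\operatorname{tr}M\le lk/4+(J\operatorname{tr}M^2)^{1/2}.$$

Taking expectations and using Cauchy–Schwarz gives $\mathbb EJ\ge l/48$. Hence $\mathbb P(J\ge k)\ge\frac1{48}-\frac1{100}>\frac1{100}$.

Since $k\le n$, we have $\mathbb E\|G\|\le12\sqrt n$. So some $G$ satisfies both $J\ge k$ and $\|G\|\le1200\sqrt n$. For this $G$, using (10),

$$\sigma_k(GQ')\ge\frac{\sigma_k(M)}{\|G\|}\ge\frac{ck}{\sqrt n},\qquad |GQ'p|\le24\sqrt l\sum_jt_j|P_jp|\le Ck\delta.$$

The span of the first $k$ right singular vectors of $GQ'$ lies in $H'$ and satisfies (B).

**Step 3.** Start with $H'=H$. While $\dim H'>n$, apply Step 2 and replace $H'$ by $H'\ominus V'$. Each occurrence of (A) multiplies $k$ by at most $199/200$, and (B) ends the process.

The orthogonal sum $V$ of the removed spaces has codimension at most $n$ in $H$. Summing the squared bounds, with a geometric series for case (A), gives (7). ∎

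## 6. Proof of Theorem 3

We construct many partitions of a finite set and arrange them along a tree. They are independent enough to defeat nonadaptive measurements. At the same time, their heavy cells can be found by descending the tree.

### The construction

For integers $h\ge5$ and $t\ge1$, put

$$D=2^h,\quad b=2(h+1+2t),\quad q=2^b,\quad p=q^{-(h+1)},\quad m=p^{-5},\quad\Lambda=20(h+1).$$

Take the complete binary tree of depth $h$. It has $D$ leaves and fewer than $2D$ vertices. Give each $i\in[m]$, at each vertex, an independent uniform label in $\{0,1\}^b$.

Let $w_v(i)$ be the concatenation of the labels of $i$ along the path from the root to $v$. The *cells at $v$* are the sets $\{i:w_v(i)=w\}$. Cells at different vertices are counted separately.

At each leaf, pair the cells whose words differ only in the last bit. Each pair $Q,Q'$ gives a function $\psi=\mathbf 1_Q-\mathbf 1_{Q'}$ on $[m]$. There are $R=D/(2p)$ such functions. Let $\Gamma$ be their Gram matrix in $L_2$ of the uniform probability measure on $[m]$.

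**Lemma 6.** The labels can be chosen so that $\|\Gamma-2p\,\mathrm{Id}\|\le p$ and

$$\sum_{\text{cells }Q}(|I\cap Q|-1)_+\le\Lambda|I|\qquad\text{for all }I\subset[m]\text{ with }|I|\le2^t.\tag{11}$$

*Proof.* Fix $I$ with $1\le s=|I|\le2^t$. Call $(i,v)$, with $i\in I$, a collision if the label of $i$ at $v$ equals that of a smaller element of $I$. The left side of (11) is at most the number of collisions.

There are fewer than $2Ds$ pairs $(i,v)$. Reveal their labels in increasing order of $i$. Each pair is a collision with conditional probability at most $s/q$. The probability of at least $\Lambda s$ collisions is therefore at most

$$(2Ds^2/q)^{\Lambda s}\le q^{-\Lambda s/2}=m^{-2s}.$$

Summing over $I$, we see that (11) fails with probability at most $1/(m-1)$.

Distinct functions $\psi$ at the same leaf have disjoint supports. For functions at different leaves, flipping the last label bit at one of the leaves changes the sign of their product. Thus $\mathbb E\Gamma=2p\,\mathrm{Id}$.

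Each entry of $\Gamma$ has variance at most $1/m$, so

$$\mathbb E\|\Gamma-2p\,\mathrm{Id}\|_{\rm HS}^2\le R^2/m=D^2p^3/4\le p^2/4.$$

The condition on $\Gamma$ therefore fails with probability at most $1/4$. ∎

Fix such labels. Let $F$ be the set of probability vectors in $\ell_1^m$, and define the contraction

$$S:\ell_1^m\to\ell_\infty^R,\qquad Sx=\Big(\sum_i\psi(i)x_i\Big)_\psi.$$

### Nonadaptive algorithms

**Lemma 7.** If $k+1\le D/24$, then $e_k^{\rm non}\ge1/3$.

*Proof.* Let $P$ be the orthogonal projection onto the span of the constant function and the $k$ measurement vectors. Since $\|\Gamma\|\le3p$, we have $\sum_\psi\|P\psi\|_{L_2}^2\le3p(k+1)$. So some $\psi$ satisfies

$$\|P\psi\|_{L_1}\le\|P\psi\|_{L_2}\le\sqrt{3p(k+1)/R}\le p/2.$$

Also $\|\psi\|_{L_1}=\|\psi\|_{L_2}^2\ge p$. Hence $z=\psi-P\psi$ satisfies

$$\langle z,\psi\rangle_{L_2}\ge\tfrac12\|\psi\|_{L_1}\ge\tfrac13\|z\|_{L_1}.$$

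The vector $z$ is nonzero, has sum zero, and is annihilated by the measurements. Its normalized positive and negative parts $x,x'\in F$ therefore give the same data, while $\|Sx-Sx'\|_\infty\ge2/3$. ∎

### Adaptive algorithms

**Lemma 8.** For each integer $s\ge1$, there is a deterministic algorithm with error at most $2/s$ on $\{x\ge0:\sum_ix_i\le1\}$. It uses at most $CbDs$ measurements, and at most $Cbhs$ if $s\le2^t$.

*Proof.* First find all coordinates $x_i\ge1/s$ by bisection of $[m]$, measuring both halves of every dyadic interval of mass at least $1/s$. There are at most $s$ such intervals on each of the $5b(h+1)$ levels. This costs at most $Cbhs$ measurements.

Let $y$ be obtained from $x$ by setting these coordinates to zero. Since $x-y$ is known, we can measure $y$, and it remains to approximate $Sy$.

Call a set $Q$ *heavy* if $y(Q)=\sum_{i\in Q}y_i\ge2/s$. Let $\Theta$ be the sum of $y(Q)$ over all heavy cells. Always $\Theta\le2D$. We claim that $\Theta\le2\Lambda$ if $s\le2^t$.

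The vector $sy$ lies in the polytope $\{u\in[0,1]^m:\sum_iu_i\le s\}$, whose vertices are $0$–$1$ vectors. So there is a random set $I$ with $|I|\le s$ and $\mathbb P(i\in I)=sy_i$. For heavy $Q$,

$$\mathbb E(|I\cap Q|-1)_+\ge s\,y(Q)-1\ge\tfrac12s\,y(Q).$$

Summing and using (11) proves the claim.

Now find all heavy cells, starting at the root. Every heavy cell at a child $v'$ of $v$ lies in a heavy cell $Q$ at $v$. Given $Q$ and $v'$, bisect $Q$ according to the $b$ bits of the label at $v'$, splitting only heavy sets. Each level contains at most $s\,y(Q)/2$ heavy sets, so this costs at most $bs\,y(Q)$ measurements. The cells at the root are found in the same way from $[m]$. The total cost of this stage is at most $1+bs(1+2\Theta)$.

Each coordinate of $Sy$ is the difference of the masses of two cells. Replacing the masses of all non-heavy cells by zero gives error at most $2/s$. ∎

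### Conclusion

For the first assertion of Theorem 3, take $h=t=\lceil\log_2(24(K+1))\rceil$. Then $bh\le C\log^2K$. Apply Lemma 7, and apply Lemma 8 with $s=\lfloor n/(Cbh)\rfloor\le2^t$. If $s=0$, use the zero algorithm.

For the second assertion, let $S_h$ be the operator constructed with $t=h^2$. If $s>2^t$, then $D\le2^{\sqrt{\log_2s}}$. So for every $s$, the cost in Lemma 8 is at most $Ch^3s\,2^{\sqrt{\log_2s}}$. Define

$$S=\bigoplus_{h\ge5}h^{-5}S_h:\ell_1\to\ell_\infty,$$

and let $F$ be the set of probability vectors in $\ell_1$. Restricting to the block $h=\lceil\log_2(24(n+1))\rceil$ gives $e_n^{\rm non}\ge c(\log2n)^{-5}$.

To obtain error $\varepsilon<1$ adaptively, ignore the blocks with $h^{-5}\le\varepsilon$. On each other block use $s=\lceil2/(\varepsilon h^5)\rceil\le3/(\varepsilon h^5)$. Since $\sum_hh^{-2}<\infty$, the total cost is at most $C\varepsilon^{-1}2^{\sqrt{\log_2(1/\varepsilon)}}$. This gives $e_n^{\rm ada}\le Cn^{-1}2^{\sqrt{\log_2n}}$. ∎

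## References

- **[BMV]** A. Bhaskara, S. Mahabadi, A. Vakilian, *Tight bounds for volumetric spanners and applications*, arXiv:2310.00175.
- **[DJT]** J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.
- **[DS]** K. R. Davidson, S. J. Szarek, *Local operator theory, random matrices and Banach spaces*, in: Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001.
- **[H]** S. Heinrich, *Lower bounds for the complexity of Monte Carlo function approximation*, J. Complexity 8 (1992), 277–300.
- **[HKM]** E. Hazan, Z. Karnin, R. Meka, *Volumetric spanners: an efficient exploration basis for learning*, arXiv:1312.6214.
- **[K]** R. J. Kunsch, *Bernstein numbers and lower bounds for the Monte Carlo error*, in: Monte Carlo and Quasi-Monte Carlo Methods, Springer, 2016.
- **[KNU1]** D. Krieg, E. Novak, M. Ullrich, *On the power of adaption and randomization*, arXiv:2406.07108.
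- **[KNU2]** D. Krieg, E. Novak, M. Ullrich, *On the power of adaption and randomization 2: Non-symmetric convex sets*, arXiv:2610.33733.
- **[KU]** D. Krieg, M. Ullrich, *Approximation of functions: optimal sampling and complexity*, arXiv:2602.02066.
- **[N]** E. Novak, *The adaption problem for nonsymmetric convex sets*, J. Approx. Theory 82 (1995), 123–134.
- **[S]** Z. Šidák, *Rectangular confidence regions for the means of multivariate normal distributions*, J. Amer. Statist. Assoc. 62 (1967), 626–633.
- **[U]** M. Ullrich, *On bounds between all s-numbers and widths of convex sets*, arXiv:2608.05024.
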